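\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{euscript}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{opq}[thm]{Problem}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\dd}{\EuScript D}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\ob}[1]{{\EuScript R}(#1)}
\newcommand*{\df}[1]{\mathsf d(#1)}
\newcommand*{\gcal}{\mathcal G}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\mm}{\mathcal M}
\newcommand*{\nn}{\mathcal N}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\title[Invariant subspaces of unbounded operators]{Unbounded subnormal operators \\ have nontrivial invariant subspaces}
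\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed densely defined Hilbert space operator $T$ is shown to have a continuous chain of invariant subspaces whenever the domain of $T^2$ has infinite codimension in the domain of $T$. This covers all unbounded closed subnormal and hyponormal operators, so Brown's theorem holds without the assumption of boundedness. For each finite positive codimension, an explicit operator with no nontrivial invariant subspace is given. Every unbounded closed subnormal operator with densely defined $n$th power is proved to have a nontrivial invariant subspace on which the $n$th power stays densely defined and the next power is defined only at zero. Reflexivity and dilation theorems are obtained as well.
\end{abstract}
\maketitle

\section{Introduction}
In 1978 S.~Brown proved that a bounded subnormal operator on a Hilbert space of dimension at least two has a nontrivial invariant subspace (cf.\ \cite{Br}). In 1980 Olin and Thomson showed that such operators are reflexive (cf.\ \cite{OT}), and in 1986 Thomson found a short proof of Brown's theorem (cf.\ \cite{Th}). Brown's method also led to a dilation theory (see \cite{BFP}).

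Much less is known about unbounded subnormal operators, whose general theory is due to Stochel and Szafraniec (see \cite{SS,Sz}). The work closest to ours is that of Albrecht and Vasilescu \cite{AV}, who adapted Thomson's approach to some families of such operators under additional hypotheses. Following them, we call a closed subspace $\mm$ {\em invariant} for an operator $T$ with domain $\dz T$ if
\begin{align} \label{inv}
\mm\cap\dz T \text{ is dense in } \mm \quad\text{and}\quad T(\mm\cap\dz T)\subseteq\mm.
\end{align}
The first requirement is essential, because every line not contained in $\dz T$ satisfies the second.

The arguments used for bounded operators depend on orbits of vectors, and an unbounded subnormal operator may have no nonzero orbit. The first closed symmetric operator $T$ with $\dz{T^2}=\{0\}$ is due to Naimark (cf.\ \cite{Na}; see also \cite{Ch}). Schm\"udgen \cite{Sch} and Brasche and Neidhardt \cite{BN} obtained such operators by shrinking the domain of an arbitrary unbounded selfadjoint or closed symmetric operator (see \cite{AZ,Ar} for later developments). Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite{BJJS} found the same behaviour far from the symmetric case. For each $n\Ge1$, they built a subnormal weighted shift $S$ on a directed tree, and also a subnormal composition operator $S$, with $\dz{S^n}$ dense and $\dz{S^{n+1}}=\{0\}$.

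These examples leave two basic questions, to which we know of no earlier answer.
\begin{opq} \label{Q}
Does every unbounded closed subnormal operator have a nontrivial invariant subspace? Is the phenomenon of \cite{BJJS} confined to specially designed operators, or does it occur on invariant subspaces of all of them?
\end{opq}

Both questions are settled below by one construction (cf.\ Theorem \ref{main} and Corollaries \ref{isp} and \ref{nai}). Smallness of the domains of powers turns out to be a source of invariant subspaces. What matters is the number
\begin{align*}
\df T=\dim\big(\dz T/\dz{T^2}\big).
\end{align*}
Every closed densely defined operator with $\df T=\infty$ has a nontrivial invariant subspace, and all unbounded closed subnormal operators are of this kind. No finite positive value of $\df T$ suffices (cf.\ Theorem \ref{sharp}). The remaining case $\df T=0$, studied in \cite{Ota}, includes all bounded operators. For these a counterexample has recently been given in \cite{Cl}; we make no use of it. We also prove unbounded counterparts of the reflexivity and dilation theorems mentioned above (cf.\ Theorems \ref{refl} and \ref{dil}).

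\section{Preliminaries}
We write $\nbb$, $\zbb_+$ and $\cbb$ for the positive integers, the nonnegative integers and the complex numbers, and put $J_n=\{1,\ldots,n\}$. Hilbert spaces are complex and separable.\footnote{In a nonseparable space, a closed densely defined operator always has a nontrivial reducing subspace. Take a nonzero separable closed subspace that reduces the four entries of the orthogonal projection onto its graph.} Subspaces need not be closed, and dimension and codimension are algebraic. The orthogonal projection onto a closed subspace $\mm$ is denoted by $P_\mm$, and the range of an operator $T$ by $\ob T$.

Two standard facts will be used repeatedly.
\begin{lem} \label{elem}
{\em (i)} If a Banach space $Y$ is continuously embedded in a Banach space $X$ as a subspace of finite codimension, then $Y$ is closed in $X$.

{\em (ii)} Let $Z$ be a subspace of finite codimension and $Y_1,\ldots,Y_r$ be subspaces of infinite codimension in a normed space $X$. Then $Z\setminus(Y_1\cup\dots\cup Y_r)$ is dense in $Z$.
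\end{lem}
\begin{proof}
(i) Apply the open mapping theorem to the addition map $Y\oplus Y'\to X$, where $Y'$ is an algebraic complement of $Y$.

(ii) Each $Z\cap Y_i$ is a proper subspace of $Z$, so some $z_0\in Z$ lies in none of them. Given $z\in Z$ and $i\in J_r$, we have $z+sz_0\in Y_i$ for at most one $s\in\cbb$.
\end{proof}

A densely defined operator $T$ in $\hh$ is {\em subnormal} if it has a normal extension in a possibly larger Hilbert space. It is {\em hyponormal} if $\dz T\subseteq\dz{T^*}$ and $\|T^*f\|\Le\|Tf\|$ for $f\in\dz T$. Subnormal operators are hyponormal.

Let $T$ be a closed densely defined operator in $\hh$. For $k\in\zbb_+$, set $\dd_k=\dz{T^k}$. As $T$ is closed, $\dd_k$ is a separable Hilbert space under the norm given by
\begin{align*}
\|f\|_k^2=\sum_{j=0}^k\|T^jf\|^2.
\end{align*}
If $\mm$ is invariant for $T$, then $T_\mm:=T|_{\mm\cap\dd_1}$ is a closed densely defined operator in $\mm$, and $\dz{T_\mm^k}=\mm\cap\dd_k$. If $T$ is subnormal, so is $T_\mm$.

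Given $n\in\nbb$, we say that $T$ satisfies the condition $(\mathrm U_n)$ if
\begin{enumerate}
\item[(a)] $\dd_n$ is dense in $\hh$,
\item[(b)] $\dim\dd_n/\dd_{n+1}=\infty$,
\item[(c)] $\sup\{\|T^mf\|\colon f\in\dd_n,\ \|f\|_{m-1}\Le1\}=\infty$ for every $m\in J_n$.
\end{enumerate}
Since $\df T=\infty$ forces $T$ to be unbounded, $(\mathrm U_1)$ is equivalent to $\df T=\infty$. For $k\in\nbb$, the operator $T$ induces an injection of $\dd_k/\dd_{k+1}$ into $\dd_{k-1}/\dd_k$. Hence (b) implies that
\begin{align} \label{codim}
\dim\dd_k/\dd_{k+1}=\infty,\quad k=0,\ldots,n.
\end{align}

\begin{lem} \label{classes}
Let $T$ be an unbounded closed densely defined operator in $\hh$ and let $n\in\nbb$. Assume that either
\begin{enumerate}
\item[(i)] $\dz T\subseteq\dz{T^*}$ and $T^n$ is densely defined, or
\item[(ii)] the resolvent set of $T$ is nonempty.
\end{enumerate}
Then $T$ satisfies $(\mathrm U_n)$, and
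\begin{align} \label{dual}
\dz{T^*}+\ob{T^*}=\hh.
\end{align}
\end{lem}
\begin{proof}
Note that $\dd_1\ne\hh$ by the closed graph theorem.

(i) The same theorem gives $c>0$ such that $\|T^*f\|\Le c(\|f\|+\|Tf\|)$ for $f\in\dd_1$. If $f\in\dd_2$ and $Tf\ne0$, then the equality $\|Tf\|^2=\is f{T^*Tf}$ yields
\begin{align*}
\frac{\|T^2f\|}{\|Tf\|}\Ge\frac1c\,\frac{\|Tf\|}{\|f\|}-1.
\end{align*}
Thus, if $f_i\in\dd_k\setminus\{0\}$ and $\|Tf_i\|/\|f_i\|\to\infty$, then $\|T^mf_i\|/\|T^{m-1}f_i\|\to\infty$ for every $m\in J_k$, and consequently
\begin{align} \label{ratio}
\|T^mf_i\|/\|f_i\|_{m-1}\to\infty,\quad m\in J_k.
\end{align}
Being closed and unbounded, $T$ is unbounded on the dense subspace $\dd_n$. So (c) follows from \eqref{ratio}.

Suppose (b) fails. By Lemma \ref{elem}(i) and the open mapping theorem, the norms $\|\cdot\|_n$ and $\|\cdot\|_{n+1}$ are equivalent on $\dd_{n+1}$. In view of \eqref{ratio} with $k=m=n+1$, $T$ is bounded on $\dd_{n+1}$. Hence the closure $\overline{\dd_{n+1}}$ of $\dd_{n+1}$ in $\hh$ lies in $\dd_1$. The space $\overline{\dd_{n+1}}+\dd_n$ is dense. It is also closed, as a finite dimensional extension of a closed subspace. Therefore $\dd_1=\hh$, a contradiction.

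By von Neumann's theorem, every vector of $\hh$ has the form $f+T^*Tf$ with $f\in\dz{T^*T}\subseteq\dz{T^*}$. This proves \eqref{dual}.

(ii) Let $\lambda$ be in the resolvent set of $T$. By Lemma \ref{elem}(i), $\dd_1$ has infinite codimension in $\hh$. Since $(T-\lambda)^{-k}$ is an isomorphism of $\hh$ onto $\dd_k$ which carries $\dd_1$ onto $\dd_{k+1}$, each $\dd_{k+1}$ is dense and of infinite codimension in $\dd_k$. This gives (a) and (b), and shows that $\dd_n$ is dense in $\dd_{m-1}$ for $m\in J_n$. If the supremum in (c) were finite, it would follow that $\dd_{m-1}=\dd_m$, which is false. Finally, \eqref{dual} holds because $T^*-\bar\lambda$ is onto.
\end{proof}

\section{The main theorem}
Our central result is the following. It is proved in Section \ref{proofm}.
\begin{thm} \label{main}
Let $n\in\nbb$ and let $T$ be a closed densely defined operator in $\hh$ which satisfies $(\mathrm U_n)$. Then there exists a nondecreasing family $\{\mm_t\}_{t\in[0,1]}$ of invariant subspaces for $T$ such that
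\begin{enumerate}
\item[(i)] $\mm_0=\{0\}$, $\mm_1=\hh$ and the map $t\mapsto P_{\mm_t}$ is strongly continuous,
\item[(ii)] $T_{\mm_t}^n$ is densely defined and $\dz{T_{\mm_t}^{n+1}}=\{0\}$ for every $t<1$,
\item[(iii)] if \eqref{dual} holds, then each $\mm_t^\perp$ is invariant for $T^*$.
\end{enumerate}
\end{thm}

By (i), continuum many of the spaces $\mm_t$ are distinct. Taking $n=1$ and using Lemma \ref{classes}, we get an answer to the first question in Problem \ref{Q}.
\begin{cor} \label{isp}
A closed densely defined operator $T$ has a nontrivial invariant subspace in each of the following cases\/{\em :}
\begin{enumerate}
\item[(i)] $\df T=\infty$,
\item[(ii)] $T$ is unbounded and hyponormal,
\item[(iii)] $T$ is unbounded and has nonempty resolvent set.
\end{enumerate}
Together with Brown's theorem, this shows that every closed subnormal operator in a Hilbert space of dimension at least two has a nontrivial invariant subspace.
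\end{cor}

The second question is answered by Theorem \ref{main} and Lemma \ref{classes}(i).
\begin{cor} \label{nai}
Let $n\in\nbb$ and let $S$ be an unbounded closed subnormal operator such that $S^n$ is densely defined. Then $S$ has a nontrivial invariant subspace $\mm$ such that $S_\mm$ is a closed subnormal operator, $S_\mm^n$ is densely defined and $\dz{S_\mm^{n+1}}=\{0\}$. The projection $P_\mm$ can be chosen in any strong neighbourhood of the identity.
\end{cor}
For instance, the creation operator, that is, the unilateral weighted shift with weights $\sqrt1,\sqrt2,\ldots$, has such restrictions for every $n$. We do not claim that $S_\mm$ is again a weighted shift on a directed tree, as the operators of \cite{BJJS} are.

The hypothesis in Corollary \ref{isp}(i) is optimal, as shown in Section \ref{proofs}.
\begin{thm} \label{sharp}
For every $d\in\nbb$, there exists a closed densely defined operator $T$ with $\df T=d$ which has no nontrivial invariant subspace.
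\end{thm}

\begin{rem}
One cannot add to \eqref{inv} the requirement that $P_\mm\dz T\subseteq\dz T$, even for subnormal $T$. If $T$ is symmetric, then such an $\mm$ reduces $T$, whereas the symmetric operator whose Cayley transform is the unilateral shift is irreducible. Note also that, by (ii), the nontrivial subspaces in Theorem \ref{main} are not invariant for any resolvent of $T$. So the theorem does not produce invariant subspaces of bounded operators.
\end{rem}

The last two results, proved in Section \ref{proofr}, show how plentiful the invariant subspaces are. The first corresponds to the Olin--Thomson theorem. No continuity of $R$ is assumed in it.
\begin{thm} \label{refl}
Let $T$ be a closed densely defined operator in $\hh$ such that $\dim\dd_n/\dd_{n+1}=\infty$ for some $n\in\nbb$.
\begin{enumerate}
\item[(i)] If $R\colon\dd_n\to\hh$ is linear and $R(\mm\cap\dd_n)\subseteq\mm$ for every invariant subspace $\mm$ for $T$, then $R=p(T)|_{\dd_n}$ for a polynomial $p$ of degree at most $n$.
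\item[(ii)] If a closed densely defined operator $T'$ with $\df{T'}=\infty$ has the same invariant subspaces as $T$, then $T'=\alpha T+\beta I$ with $\alpha,\beta\in\cbb$, $\alpha\ne0$.
\end{enumerate}
\end{thm}

The second says, in particular, that any one unbounded closed subnormal operator is a dilation of every closed densely defined operator.
\begin{thm} \label{dil}
Let $T$ and $A$ be closed densely defined operators in $\hh$ and $\kk$, respectively, and let $\df T=\infty$. Then there exist invariant subspaces $\nn\subseteq\mm$ for $T$ and an isometry $V\colon\kk\to\hh$ with range $\mm\ominus\nn$ such that $V^*(\mm\cap\dz T)$ is a core for $A$ and
\begin{align*}
V^*Tf=AV^*f,\quad f\in\mm\cap\dz T.
\end{align*}
\end{thm}

\section{The proof of the main theorem} \label{proofm}
We build each $\mm_t$ and its orthogonal complement from finite dimensional pieces, in the manner of the classical back-and-forth argument. The pieces stay finite dimensional because every orbit we use leaves $\dz T$ after at most $n$ steps. The construction is split into a series of lemmas.

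Throughout this section, $T$ and $n$ are as in Theorem \ref{main}. Put $\gcal=\dz{T^*}$ if \eqref{dual} holds, and $\gcal=\hh$ otherwise. For $m\in J_n$, let $\varGamma_m$ be the space of all $g\in\hh$ for which the functional $f\mapsto\is{T^mf}g$ is continuous on $(\dd_n,\|\cdot\|_{m-1})$. Clearly $\dz{T^*}\subseteq\varGamma_m$, with equality if $n=1$.

\begin{lem} \label{gam}
Let $m\in J_n$ and let $L\subseteq\hh$ be a finite dimensional subspace. Then $L+\varGamma_m$ has infinite codimension in $\hh$. If \eqref{dual} holds, then the space $\{g\in\dz{T^*}\colon T^*g\in L+\varGamma_m\}$ has infinite codimension in $\dz{T^*}$.
\end{lem}
\begin{proof}
Regard $T^m|_{\dd_n}$ as a densely defined operator from the closure of $\dd_n$ in $\dd_{m-1}$ to $\hh$. The domain of its adjoint is $\varGamma_m$. With the graph norm of this adjoint, $\varGamma_m$ is a Hilbert space which is continuously and densely embedded in $\hh$. If its codimension were finite, Lemma \ref{elem}(i) would give $\varGamma_m=\hh$, and the uniform boundedness principle would contradict (c). This proves the first assertion. If \eqref{dual} holds, then $T^*$ followed by the quotient map takes $\dz{T^*}$ onto $\hh/(L+\varGamma_m)$, which gives the second.
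\end{proof}

Call a finite dimensional subspace $E\subseteq\hh$ {\em stable} if $T(E\cap\dd_1)\subseteq E$. Call a finite dimensional subspace $F\subseteq\hh$ {\em costable} if
\begin{align*}
F\cap\varGamma_m\subseteq\dz{T^*}\quad\text{and}\quad T^*(F\cap\varGamma_m)\subseteq F,\quad m\in J_n.
\end{align*}

\begin{lem} \label{dens}
{\em (i)} If $F$ is costable, then
\begin{align*}
Z(F):=\{f\in\dd_n\colon f,Tf,\ldots,T^nf\in F^\perp\}
\end{align*}
is dense in $F^\perp$ and has finite codimension in $\dd_n$.

{\em (ii)} If $E$ is stable, then $Z_*(E):=\{g\in\dz{T^*}\colon g,T^*g\in E^\perp\}$ is dense in $E^\perp$ and has finite codimension in $\dz{T^*}$.
\end{lem}
\begin{proof}
Both spaces are common kernels of finitely many linear functionals, so only density needs proof.

(i) Let $u\perp Z(F)$. The functional $\is{\cdot}u$ on $\dd_n$ is then a linear combination of those defining $Z(F)$. So there are $m\in\{0,\ldots,n\}$ and $g_0,\ldots,g_m\in F$ such that
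\begin{align*}
\is fu=\sum_{j=0}^m\is{T^jf}{g_j},\quad f\in\dd_n.
\end{align*}
Take the least possible $m$. If $m\Ge1$, this identity shows that $g_m\in\varGamma_m$. Hence $g_m\in\dz{T^*}$ and $T^*g_m\in F$. The last term then equals $\is{T^{m-1}f}{T^*g_m}$, contrary to the minimality of $m$. Thus $m=0$ and, by (a), $u=g_0\in F$.

(ii) If $u\perp Z_*(E)$, then there are $e_0,e_1\in E$ such that $\is gu=\is g{e_0}+\is{T^*g}{e_1}$ for all $g\in\dz{T^*}$. Since $T^{**}=T$, we get $e_1\in\dd_1$ and $u=e_0+Te_1\in E$.
\end{proof}

The next two lemmas enlarge stable and costable spaces.
\begin{lem} \label{extE}
Let $F$ be costable, $L\subseteq\hh$ be a finite dimensional subspace, $x\in F^\perp$ and $k\in\{0,n\}$. Arbitrarily close to $x$ there is $f\in\dd_k$ such that
\begin{enumerate}
\item[(i)] $X:=\lin\{f,\ldots,T^kf\}$ is orthogonal to $F$, and $T^kf\notin L+\dd_1$,
\item[(ii)] if $E\subseteq L$ is stable, then $E+X$ is stable and $(E+X)\cap\dd_{n+1}=E\cap\dd_{n+1}$.
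\end{enumerate}
\end{lem}
\begin{proof}
The space $\{f\in\dd_k\colon T^kf\in L+\dd_1\}$ contains $\dd_{k+1}$ as a subspace of codimension at most $\dim L$. By \eqref{codim}, it has infinite codimension in $\dd_k$. Apply Lemma \ref{elem}(ii) in $(\dd_k,\|\cdot\|)$, with $Z=F^\perp$ if $k=0$ and $Z=Z(F)$ if $k=n$. By Lemma \ref{dens}(i), this gives $f$ as close to $x$ as we wish and satisfying (i).

Let $E\subseteq L$ be stable and let $u=e+\sum_{j=0}^kc_jT^jf$ with $e\in E$ and $c_j\in\cbb$. If $u\in\dd_1$, then $c_kT^kf\in L+\dd_1$, because $T^jf\in\dd_1$ for $j<k$. Hence $c_k=0$, $e\in\dd_1$, $Te\in E$ and
\begin{align*}
Tu=Te+\sum_{j=0}^{k-1}c_jT^{j+1}f\in E+X.
\end{align*}
So $E+X$ is stable. If $u\in\dd_{n+1}$, the same argument applied successively to $u,Tu,\ldots,T^ku$ gives $c_k=\dots=c_0=0$. Thus $u\in E$.
\end{proof}

\begin{lem} \label{extF}
Let $E$ be stable, $L\subseteq\hh$ be a finite dimensional subspace and $y\in E^\perp$. Arbitrarily close to $y$ there is $g\in\gcal$ which lies in a finite dimensional subspace $Y\subseteq E^\perp$ such that $F+Y$ is costable for every costable $F\subseteq L$.
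\end{lem}
\begin{proof}
If \eqref{dual} fails, use Lemmata \ref{elem}(ii) and \ref{gam} to choose $g\in E^\perp$ close to $y$ and outside every $L+\varGamma_m$. Put $Y=\cbb g$. Then $(F+Y)\cap\varGamma_m=F\cap\varGamma_m$ for $m\in J_n$, and we are done.

If \eqref{dual} holds, the same lemmata and Lemma \ref{dens}(ii) give $g\in Z_*(E)$ close to $y$ such that $T^*g$ lies outside every $L+\varGamma_m$. Put $Y=\lin\{g,T^*g\}$. Suppose $u=v+\alpha g+\beta T^*g\in\varGamma_m$ with $v\in F$. Since $g\in\dz{T^*}\subseteq\varGamma_m$, we get $\beta=0$ and $v\in F\cap\varGamma_m$. Hence $u\in\dz{T^*}$ and $T^*u=T^*v+\alpha T^*g\in F+Y$.
\end{proof}

Let $Q$ be the set of rational numbers in $(0,1)$. By a {\em scheme} we mean a family $\{X_s,Y_s\}_{s\in Q}$ of finite dimensional subspaces of $\hh$, only finitely many of them nonzero, such that for every $t\in(0,1)$ the spaces
\begin{align*}
E_t:=\sum_{s\Le t}X_s\quad\text{and}\quad F_t:=\sum_{s\Ge t}Y_s
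\end{align*}
are orthogonal, $E_t$ is stable and $F_t$ is costable. At each $t\in Q$ we allow two {\em moves}.
\begin{enumerate}
\item[(E)] Given $x\in F_t^\perp$ and $k\in\{0,n\}$, apply Lemma \ref{extE} with $F=F_t$ and $L=\sum_sX_s$, and replace $X_t$ by $X_t+X$.
\item[(F)] Given $y\in E_t^\perp$, apply Lemma \ref{extF} with $E=E_t$ and $L=\sum_sY_s$, and replace $Y_t$ by $Y_t+Y$.
\end{enumerate}
Move (E) changes $E_s$ only for $s\Ge t$, and for such $s$ we have $F_s\subseteq F_t\subseteq X^\perp$. So it yields a scheme again, and by symmetry so does (F). No move changes any of the spaces $E_s\cap\dd_{n+1}$.

Below, $\iota_k\colon\dd_k\to\hh$ is the inclusion map, $\iota_k^*\colon\hh\to\dd_k$ is its adjoint, and $\dist_k$ is the distance in $\dd_k$.
\begin{lem} \label{tasks}
Let $\eps>0$. Starting from any scheme, each of the following can be achieved in at most two moves, and remains true after any further moves.
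\begin{enumerate}
\item[(A)] For given $t\in Q$ and $h\in\hh$,
\begin{align*}
\dist_0\big(h,(E_t\cap\dd_n)+F_t\big)<\eps.
\end{align*}
\item[(B)] For given $t\in Q$, $k\in\{0,1,n+1\}$ and $h\in\dd_k$,
\begin{align*}
\dist_k\big(h,(E_t\cap\dd_k)+\iota_k^*(F_t\cap\gcal)\big)<\eps.
\end{align*}
\item[(C)] For a given unit vector $h\in\hh$ and $c\in(0,1)$, there is $t\in Q$ such that
\begin{align*}
\|P_{E_t}h\|^2>c-\eps\quad\text{and}\quad\|P_{F_t}h\|^2>1-c-\eps.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Persistence is clear, because moves only enlarge the spaces $E_t$ and $F_t$.

(A) Make move (E) with $k=n$ and $x=h-P_{F_t}h$.

(B) The orthogonal complement of $\iota_k^*(E_t^\perp)$ in $\dd_k$ is $E_t\cap\dd_k$. So there is $y\in E_t^\perp$ such that $\dist_k(h-\iota_k^*y,E_t\cap\dd_k)<\eps$. Make move (F) with $g$ sufficiently close to $y$.

(C) We may assume that $\eps<1-c$. Put $a(t)=\|P_{E_t}h\|^2$ and $b(t)=1-\|P_{F_t}h\|^2$, so that $a\Le b$. Let $s_1<\dots<s_r$ be the points $s$ at which $X_s$ or $Y_s$ is nonzero, and let $s_0=0$ and $s_{r+1}=1$. Pick $t_i\in Q\cap(s_i,s_{i+1})$ for $i=0,\ldots,r$. Then $a(t_0)=0$, $b(t_r)=1$ and
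\begin{align*}
a(t_i)=a(s_i)\Le b(s_i)=b(t_{i-1}),\quad 1\Le i\Le r.
\end{align*}
Hence the first point $t=t_i$ with $b(t)\Ge c$ also satisfies $a(t)\Le c$.

The space $(E_t+F_t)^\perp$ is infinite dimensional, and the projection of $h$ onto it has squared norm $b(t)-a(t)$. So this space contains a unit vector $x$ with $|\is hx|^2=c-a(t)$. Make move (E) with $k=0$ and $f$ so close to $x$ that the new space $E_t$ satisfies $\big|\|P_{E_t}h\|^2-c\big|<\eps$. For this new space, the vector $y=h-P_{E_t}h$ satisfies $\is hy=\|y\|^2>1-c-\eps$. Now make move (F) with $g$ so close to $y$ that $|\is hg|^2/\|g\|^2>1-c-\eps$.
\end{proof}

\begin{lem} \label{chain}
Let $E$ be stable, $F$ be costable and $E\perp F$. Then there exists a nondecreasing family $\{\mm_t\}_{t\in[0,1]}$ of closed subspaces which satisfies Theorem {\em\ref{main}(i)}, such that $E\subseteq\mm_{1/2}\subseteq F^\perp$ and, for every $t\in(0,1)$,
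\begin{enumerate}
\item[(i)] $\mm_t\cap\dd_n$ is dense in $\mm_t$,
\item[(ii)] $T(\mm_t\cap\dd_1)\subseteq\mm_t$ and $\mm_t\cap\dd_{n+1}\subseteq E$,
\item[(iii)] $\mm_t^\perp\cap\gcal$ is dense in $\mm_t^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with the scheme in which $X_{1/2}=E$, $Y_{1/2}=F$ and all other spaces are zero. In Lemma \ref{tasks}, let $t$, $c$ and $\eps$ run through $Q$. Let $h$ run through a countable dense subset of $\hh$, of $\dd_k$ and of the unit sphere of $\hh$ in (A), (B) and (C), respectively. This gives countably many requirements, which we meet one after another. Let $E_t^\infty$ and $F_t^\infty$ be the unions of the resulting increasing sequences of spaces $E_t$ and $F_t$. They are orthogonal to each other. Put $\mm_t=\overline{E_t^\infty}$ for $t\in(0,1)$, $\mm_0=\{0\}$ and $\mm_1=\hh$. This family is nondecreasing, and $E\subseteq\mm_{1/2}\subseteq F^\perp$.

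For each $h$ used in (C), the nondecreasing function $t\mapsto\|P_{\mm_t}h\|^2$ has dense range in $[0,1]$, and is therefore continuous. Since
\begin{align*}
\|(P_{\mm_t}-P_{\mm_s})h\|^2=\|P_{\mm_t}h\|^2-\|P_{\mm_s}h\|^2,\quad s\Le t,
\end{align*}
the map $t\mapsto P_{\mm_t}$ is strongly continuous.

Let $t\in Q$. By (A), $(E_t^\infty\cap\dd_n)+F_t^\infty$ is dense in $\hh$, which gives (i). In the same way, (B) with $k=0$ gives (iii). Now let $k\in\{1,n+1\}$. In the Hilbert space $\dd_k$, the closed subspace $\mm_t\cap\dd_k$ contains $E_t^\infty\cap\dd_k$ and is orthogonal to $\iota_k^*F_t^\infty$. By (B), the sum of the last two spaces is dense in $\dd_k$. Hence
\begin{align} \label{core}
E_t^\infty\cap\dd_k\text{ is dense in }\mm_t\cap\dd_k\text{ with respect to }\|\cdot\|_k.
\end{align}
As $T(E_t^\infty\cap\dd_1)\subseteq E_t^\infty$ and $E_t^\infty\cap\dd_{n+1}\subseteq E$, assertion (ii) follows from \eqref{core}.

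For irrational $t$, strong continuity gives
\begin{align*}
\mm_t=\overline{\bigcup_{s<t}\mm_s}=\bigcap_{s>t}\mm_s\quad\text{and}\quad\mm_t^\perp=\overline{\bigcup_{s>t}\mm_s^\perp},
\end{align*}
where $s$ runs through $Q$. These three formulas carry over (i), (ii) and (iii), respectively.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Apply Lemma \ref{chain} with $E=F=\{0\}$. The spaces $\mm_t$ are invariant for $T$ and satisfy assertions (i) and (ii) of the theorem. If \eqref{dual} holds, then $\mm_t^\perp\cap\dz{T^*}$ is dense in $\mm_t^\perp$. For $g$ in this intersection and $f\in\mm_t\cap\dd_1$, we have $\is f{T^*g}=\is{Tf}g=0$. Thus $T^*g\in\mm_t^\perp$, which proves (iii).
\end{proof}

\section{The proofs of Theorems \ref{refl} and \ref{dil}} \label{proofr}
In both theorems $\df T=\infty$ (cf.\ \eqref{codim}), so we may use the lemmas of Section \ref{proofm} for the condition $(\mathrm U_1)$. Recall that then $\varGamma_1=\dz{T^*}$.

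\begin{lem} \label{inter}
If $\df T=\infty$, then every stable space is an intersection of invariant subspaces for $T$.
\end{lem}
\begin{proof}
Let $E$ be stable and $u\notin E$. Lemma \ref{extF}, with $L=\{0\}$ and $y=u-P_Eu$, gives a costable space $F\subseteq E^\perp$ which is not orthogonal to $u$. The invariant subspace $\mm_{1/2}$ from Lemma \ref{chain} contains $E$ but not $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}]
(i) If $f\in\dd_n\setminus\dd_{n+1}$, then $T^nf\notin\dd_1$, so $\lin\{f,\ldots,T^nf\}$ is stable. By Lemma \ref{inter}, $Rf=p_f(T)f$ for a polynomial $p_f$ of degree at most $n$.

Let $f,g\in\dd_n$ be linearly independent modulo $\dd_{n+1}$. We claim that the vectors $T^jf$, $T^jg$, $0\Le j\Le n$, are linearly independent. Otherwise $\sum_{j=0}^mT^ju_j=0$ for some $m\Le n$ and $u_j\in\lin\{f,g\}$ with $u_m\ne0$. Then $T^mu_m\in\dd_{n-m+1}$, and so $u_m\in\dd_{n+1}$, which is impossible. The claim and the additivity of $R$ give $p_f=p_{f+g}=p_g$.

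For any two vectors of $\dd_n\setminus\dd_{n+1}$, there is a third one which is independent of each of them modulo $\dd_{n+1}$. Hence $p_f$ does not depend on $f$. Since $\dd_n\setminus\dd_{n+1}$ spans $\dd_n$, (i) follows.

(ii) Let $x\ne0$. If $x\notin\dz T$, then $\cbb x$ is not invariant, but by Lemma \ref{inter} it is an intersection of invariant subspaces. If $x\in\dz T$ and $\cbb x$ is such an intersection, then $\cbb x$ is invariant. So the invariant subspaces determine the domain, and $\dz{T'}=\dz T$. Now apply (i) with $n=1$ to $R=T'$. We have $\alpha\ne0$ because $T'$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dil}]
Consider triples $(E,F,V)$, where $E$ is stable, $F\subseteq E^\perp$ is a finite dimensional subspace, and $V$ is an isometry from a subspace $K\subseteq\kk$ into $\hh$ with range $W\subseteq E$. We require that
\begin{gather}
(F+W)\cap\dz{T^*}=\{0\}, \label{m1}\\
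V^*f\in\dz A\quad\text{and}\quad AV^*f=V^*Tf,\quad f\in E\cap\dd_1. \label{m2}
\end{gather}
Each of the following three operations produces another such triple, and does not change $V^*$ on the old space $E$.

$1^\circ$ {\em Enlarging $K$.} Let $\xi\in\kk\ominus K$ be a unit vector. By \eqref{codim} and Lemmata \ref{elem}(ii) and \ref{gam}, there is a unit vector $w\perp E+F$ outside both $E+\dd_1$ and $F+W+\dz{T^*}$. Adjoin $\xi$ to $K$ and $w$ to $E$, and put $V\xi=w$. The space $E\cap\dd_1$ is unchanged.

$2^\circ$ {\em Enlarging $F$.} Adjoin to $F$ a vector $g\in E^\perp$ outside $F+W+\dz{T^*}$. Such vectors are dense in $E^\perp$. As in Lemma \ref{tasks}(B), we can therefore bring $(E\cap\dd_1)+\iota_1^*F$ arbitrarily close to a given vector of $\dd_1$.

$3^\circ$ {\em Enlarging $E$.} Let $a\in\dz A$ be such that $a,Aa\in K$, and put $G=F+W$. The map $f\mapsto(P_Gf,P_GTf)$ takes $\dd_1$ onto $G\oplus G$. Indeed, if $(g_0,g_1)\in G\oplus G$ is orthogonal to its range, then $g_1\in\dz{T^*}$, so $g_1=0$ by \eqref{m1}, and then $g_0=0$. Choose $f_0\in\dd_1$ which is mapped to $(Va,VAa)$, taking $f_0=0$ if $a=0$. By \eqref{m1}, $G$ is costable. So Lemma \ref{extE} gives $f_1\in\dd_1$, as close as we wish to a given vector of $G^\perp$, such that $f_1,Tf_1\in G^\perp$ and $Tf_1\notin E+\cbb Tf_0+\dd_1$. The vector $f=f_0+f_1$ satisfies
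\begin{align*}
f,Tf\in F^\perp,\quad V^*f=a,\quad V^*Tf=Aa,\quad Tf\notin E+\dd_1.
\end{align*}
Adjoin $f$ and $Tf$ to $E$. This replaces $E\cap\dd_1$ by $(E\cap\dd_1)+\cbb f$, so stability and \eqref{m2} are preserved.

Starting from the zero triple, we perform the following countably many tasks one after another.
\begin{enumerate}
\item[(I)] For each $a$ in a countable subset of $\dz A$ dense in the graph norm, use $1^\circ$ to get $a,Aa\in K$, and then apply $3^\circ$.
\item[(II)] For each $h$ in a countable dense subset of $\dd_1$ and each $j\in\nbb$, use $2^\circ$ to get $\dist_1(h,(E\cap\dd_1)+\iota_1^*F)<1/j$.
\item[(III)] For each $h$ in a countable dense subset of $\hh$ and each $j\in\nbb$, apply $3^\circ$ with $a=0$ and $\|f-P_{E\ominus W}h\|<1/j$.
\end{enumerate}
Let $(E_i,F_i,V_i)$, $i\in\nbb$, be the resulting triples, and let $W_i$ be the range of $V_i$. By (I), the maps $V_i$ extend to an isometry $V\colon\kk\to\hh$. Put $\mm=\overline{\bigcup_iE_i}$ and $\nn=\mm\ominus V\kk$.

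Since $V^*=V_i^*$ on $E_i$, we have $P_\nn E_i=E_i\ominus W_i$. These spaces increase and have dense union in $\nn$. The vectors $f$ from (III) lie in $\nn$, so $\nn\cap\dd_1$ is dense in $\nn$. The closure of $\mm\cap\dd_1$ thus contains $\nn$. It also contains $Va=f-P_\nn f$ for each $a$ in (I), and hence equals $\mm$.

Arguing as for \eqref{core}, we infer from (II) that $\bigcup_i(E_i\cap\dd_1)$ is dense in $\mm\cap\dd_1$ in the graph norm. Hence $\mm$ is invariant for $T$. As $A$ is closed, \eqref{m2} extends to all $f\in\mm\cap\dd_1$. By (I), $V^*(\mm\cap\dd_1)$ is a core for $A$. Finally, if $f\in\nn\cap\dd_1$, then $Tf\in\mm$ and $V^*Tf=AV^*f=0$. So $\nn$ is invariant too.
\end{proof}

\section{The proof of Theorem \ref{sharp}} \label{proofs}
The example is a restriction of a weighted backward shift. Fix $d\in\nbb$. Let $\hh$ be the Hilbert space of formal power series $f=\sum_{k\Ge0}f_kz^k$ such that
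\begin{align*}
\|f\|^2:=\sum_{k\text{ odd}}|f_k|^2+\sum_{k\text{ even}}\frac{|f_k|^2}{(k!)^2}<\infty.
\end{align*}
For $r\in(0,1]$, let $H_r^2$ be the Hardy space of the disc of radius $r$, with the norm given by $|f|_r^2=\sum_k|f_k|^2r^{2k}$. Put
\begin{align*}
Bf=\sum_{k=0}^\infty f_{k+1}z^k\quad\text{and}\quad\psi_j(f)=\sum_{k=0}^\infty\frac{(j+1)^k}{k!}f_k,\quad j\in J_d.
\end{align*}
The operator $B$ and the functionals $\psi_j$ are bounded on each $H_r^2$, and
\begin{align} \label{exp}
e^{(j+1)B}f=\sum_{m=0}^\infty\psi_j(B^mf)z^m,\quad f\in H_r^2.
\end{align}
Define the operator $T$ in $\hh$ by
\begin{align*}
\dz T=\{f\in H_1^2\colon\psi_1(f)=\dots=\psi_d(f)=0\},\qquad Tf=Bf.
\end{align*}
A bounded linear functional on $\hh$ has the form
\begin{align} \label{phi}
\varphi(f)=\sum_{k=0}^\infty\varphi_kf_k,\quad\text{where}\quad\sum_{k\text{ odd}}|\varphi_k|^2+\sum_{k\text{ even}}|k!\,\varphi_k|^2<\infty.
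\end{align}

\begin{lem} \label{ex1}
The operator $T$ is closed and densely defined, and $\df T=d$.
\end{lem}
\begin{proof}
Closedness follows from the inequalities $|f|_1^2\Le\|f\|^2+\|Bf\|^2\Le2|f|_1^2$.

If $\varphi$ is as in \eqref{phi} and vanishes on $\dz T$, then $\varphi=\sum_j\alpha_j\psi_j$ on $H_1^2$ for some scalars $\alpha_j$. The numbers $k!\,\varphi_k=\sum_j\alpha_j(j+1)^k$ are bounded for even $k$. Hence all $\alpha_j$ vanish and $\varphi=0$. So $\dz T$ is dense.

The numbers $\psi_j(f)$ and $\psi_j(Bf)$ are the value and the derivative at $j+1$ of the function $\sum_kf_kx^k/k!$, which may be any polynomial. Thus the $2d$ functionals $\psi_j$, $\psi_j\circ B$ on $H_1^2$ are linearly independent. Their common kernel is $\dz{T^2}$, so $\df T=d$.
\end{proof}

Let $\mm\ne\{0\}$ be an invariant subspace for $T$. Then $L:=\mm\cap H_1^2$ is a nonzero closed subspace of $H_1^2$, and $B(L\cap\dz T)\subseteq L$.

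\begin{lem} \label{ex2}
There are no $r\in(0,1)$ and $c>0$ such that $|f|_r\Le c\|f\|$ for all $f\in L$.
\end{lem}
\begin{proof}
Otherwise each $\psi_j$ is continuous on $(L,\|\cdot\|)$. It vanishes on the dense subspace $\mm\cap\dz T$, and hence on $L$. So $L\subseteq\dz T$ and $BL\subseteq L$. By \eqref{exp}, the invertible operator $e^{2B}$ vanishes on $L$, a contradiction.
\end{proof}

In the next proof we correct $B$ by a finite rank operator so that it leaves $L$ invariant. This device comes from the theory of nearly invariant subspaces (cf.\ \cite{Hi}). We also use two classical facts about Toeplitz operators with continuous symbols (cf.\ \cite[Chapter 7]{Do}). A product of two of them differs by a compact operator from the Toeplitz operator with the product symbol, and one whose symbol has no zeros is Fredholm.

\begin{lem} \label{ex3}
If $\varphi$ is as in \eqref{phi} and vanishes on $\mm$, then $\varphi_k=0$ for all even $k$, and $\varphi(Bf)=0$ for all $f\in L$.
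\end{lem}
\begin{proof}
The map $(\psi_1,\ldots,\psi_d)\colon L\to\cbb^d$ has a linear right inverse on its range, which we extend linearly to $\cbb^d$. This gives $g_1,\ldots,g_d\in L$ such that $f-\sum_j\psi_j(f)g_j\in\dz T$ for every $f\in L$. The bounded operator $C$ on $H_1^2$ defined by $Cf=Bf-\sum_j\psi_j(f)Bg_j$ therefore leaves $L$ invariant. Put $\rho=(1+\|C\|)^{-1}$. For $|\zeta|<\rho$, we have on $H_1^2$
\begin{align*}
(I-\zeta B)^{-1}=(I-\zeta C)^{-1}+\zeta(I-\zeta C)^{-1}(B-C)(I-\zeta B)^{-1}.
\end{align*}
Evaluate this at $f\in L$ and apply $\varphi$. Since $(I-\zeta C)^{-1}f\in L$, we infer from \eqref{exp} that
\begin{align} \label{key}
\sum_{m=0}^\infty\varphi(B^mf)\zeta^m=\sum_{j=1}^dc_j(\zeta)\,(e^{(j+1)B}f)(\zeta),\quad|\zeta|<\rho,\ f\in L.
\end{align}
Here the functions $c_j(\zeta)=\zeta\varphi((I-\zeta C)^{-1}Bg_j)$ are holomorphic for $|\zeta|<\rho$ and do not depend on $f$.

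By \eqref{phi}, the even function $p(z)=\sum_{k\text{ even}}\varphi_kz^k$ is entire and $p(z)=O(e^{|z|})$. Set
\begin{align*}
\sigma(\zeta)=p(1/\zeta)-\frac12\sum_{j=1}^d\Big(c_j(\zeta)e^{(j+1)/\zeta}+c_j(-\zeta)e^{-(j+1)/\zeta}\Big),\quad0<|\zeta|<\rho.
\end{align*}
We claim that $\sigma\equiv0$. Suppose not, and fix $r\in(0,\rho)$ such that $\sigma$ has no zeros on the circle $|\zeta|=r$. Define the bounded operators $R\colon H_r^2\to H_r^2$ and $W\colon H_1^2\to H_r^2$ by
\begin{align*}
Rf=p(B)f-\sum_{j=1}^dc_j\cdot e^{(j+1)B}f,\qquad Wf=\sum_{m=0}^\infty\Big(\sum_{k\text{ odd}}\varphi_kf_{k+m}\Big)z^m.
\end{align*}
Then \eqref{key} says that $Rf=-Wf$ for $f\in L$.

Let $(Uf)(z)=f(-z)$, and let $P=\frac12(I+U)$ be the projection onto the even part. Put $R_0=\frac12(R+URU)$. Since $R_0P=PRP$ and $PW=W(I-P)$, we get
\begin{align*}
R_0Pf=-(W+PR)(I-P)f,\quad f\in L.
\end{align*}
As $|(I-P)f|_r\Le|(I-P)f|_1\Le\|f\|$, there is $c'>0$ such that
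\begin{align} \label{est}
|R_0Pf|_r\Le c'\|f\|,\quad f\in L.
\end{align}

On $H_r^2$, the operator $B$ is the Toeplitz operator with symbol $1/\zeta$, and $UBU=-B$. Hence $R_0$ is a compact perturbation of the Toeplitz operator with symbol $\sigma$, and so it is Fredholm. Its kernel is finite dimensional, so for large $N$ the map $g\mapsto(R_0g,g_0,\ldots,g_N)$ is injective on $H_r^2$, where $g_k$ now denotes the $k$th coefficient of $g$. This map has closed range, and is thus bounded below. Take $g=Pf$ with $f\in L$. Each coefficient is a bounded functional on $\hh$, so \eqref{est} shows that $|Pf|_r$, and hence $|f|_r$, is at most a constant multiple of $\|f\|$. This contradicts Lemma \ref{ex2} and proves the claim.

Suppose that some $c_j$ is not identically zero, and take the largest such $j$. As $\zeta\to0+$, the term $c_j(\zeta)e^{(j+1)/\zeta}$ has modulus at least $\delta\zeta^se^{(j+1)/\zeta}$ for some $\delta>0$ and $s\in\zbb_+$. All other terms of $\sigma$ are $O(e^{j/\zeta})$. This contradicts $\sigma\equiv0$. Hence all $c_j$ vanish, and so does $p$. The latter is the first assertion of the lemma, and the second follows from \eqref{key}.
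\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{sharp}]
By Lemma \ref{ex3}, every bounded functional on $\hh$ which vanishes on $\mm$ vanishes at each $z^{2k}$. Hence $z^{2k}\in L$ for all $k\in\zbb_+$. By the same lemma, every such functional then vanishes at $Bz^{2k}=z^{2k-1}$ for $k\in\nbb$, and so it is zero. Thus $\mm=\hh$. In view of Lemma \ref{ex1}, the proof is complete.
\end{proof}

\end{document}
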